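\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of Wu's realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 54H05, 20F34}
\keywords{analytic equivalence relations, fundamental group, path-components, suspension}

\begin{document}

\begin{abstract}
Wu showed that the ``free group'' over any analytic equivalence relation on the Cantor set is Borel bireducible with homotopy of loops in a compact path-connected subset of $\mathbb{R}^5$. We give a short self-contained proof, which produces a subset of $\mathbb{R}^4$. It includes a short proof of Becker's theorem on path-components.
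\end{abstract}

\maketitle

\section{Introduction}

The basic homotopy invariants of a compact subset of Euclidean space can be very complicated in the sense of descriptive set theory. Kunen and Starbird \cite{KS} found a continuum in $\mathbb{R}^3$ with a non-Borel path-component, and Becker \cite{Becker} realized every analytic equivalence relation $E$ as path-connectedness in a compact subset of $\mathbb{R}^3$. From Becker's theorem, Wu \cite[Theorem 4.5]{Wu} deduced that the relation $F(E)$, whose quotient is the free group on the $E$-classes, is Borel bireducible with homotopy of loops in a compact path-connected subset of $\mathbb{R}^5$. We simplify both Becker's theorem and the deduction.

The proof of Becker's theorem in \cite{Wu} attaches to each pair $(a,b)$ of points of the Cantor set a planar compact set, built from a tree of nested sine curves, which handles all possible witnesses to $aEb$ at once. We give each potential witness its own half-plane instead. Then only a $G_\delta$ condition has to be tested, and a single damped sine curve does this.

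To pass from path-components of $K$ to loops, Wu attaches a cone to $K\times S^1$, puts loops in normal form by a series of homotopies, and uses the embedding theorem of dimension theory to reach $\mathbb{R}^5$. We add an isolated point to $K$ and take the suspension. A word representing a loop can then be read off from finitely many of its values, so it is visibly a Borel function of the loop. The suspension already lies in $\mathbb{R}^4$, which answers part of \cite[Question 4.6]{Wu}.

Several ingredients are borrowed. The two-step plan, and the idea of joining points of a Cantor set by sine curves that may or may not be passable, come from Becker and Wu; we know Becker's argument through the account in \cite{Wu}. Hevessy, Uyar and Vejnar \cite{HUV} use the projection of a $G_\delta$ set to build a Polish subspace of $\mathbb{R}^3$ with a non-Borel path-component. It is well known that suspension turns path-components into free generators at the cost of one dimension; see Brazas \cite{Brazas}, and Banakh and Brazas \cite{BB} for an application to realizing groups.

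We use only textbook facts, for which see \cite{Kechris,Brown}. Section 2 assigns words to loops in a union of two simply connected open sets. Section 3 constructs the spaces and proves the two theorems.

\section{Homotopy of loops}

For a path-connected Polish space $X$ with basepoint $x_0$, let $\Omega X$ be the Polish space of loops at $x_0$, with the topology of uniform convergence. We write $\sim_X$ for based homotopy on $\Omega X$, and $[\gamma]$ for the class of $\gamma$ in the fundamental group $\pi(X)$. Paths are concatenated from left to right, and $e$ denotes the identity of any group.

The free group $F(X)$ is the set of reduced words, topologized as an open subset of $\bigsqcup_{n<\omega}(X\times\{-1,1\})^n$. Reducing a word is a Borel operation, since the cancellations depend only on the signs and on which letters are equal. A function from $X$ to a group extends uniquely to a homomorphism on $F(X)$, which we denote by the same symbol.

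For the rest of this section, suppose $X=U\cup V$, where $U,V$ are simply connected open sets containing $x_0$. We do not assume that $U\cap V$ is path-connected.

We first go from words to loops. For $x\in X$ take paths $\sigma_x,\tau_x$ from $x_0$ to $x$ such that $\sigma_x$ lies in $U$ if $x\in U$, $\tau_x$ lies in $V$ if $x\in V$, and $\sigma_x=\tau_x$ if $x\notin U\cap V$. Put
\[
\ell(x)=[\sigma_x\tau_x^{-1}]\in\pi(X).
\]
By simple connectedness this does not depend on the choices. The function $\ell$ is trivial at $x_0$ and outside $U\cap V$. It is constant on each path-component of $U\cap V$: given a path $\delta$ from $x$ to $y$ in $U\cap V$, we may take $\sigma_y=\sigma_x\delta$ and $\tau_y=\tau_x\delta$.

In the other direction, call a path \textit{small} if it lies in $U$ or in $V$. For a small path $\gamma$ from $x$ to $y$ define $w(\gamma)\in F(X)$ by
\[
w(\gamma)=\begin{cases}e&\text{if $\gamma$ lies in $U$,}\\ xy^{-1}&\text{otherwise.}\end{cases}
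\]
For an arbitrary path $\gamma$, the Lebesgue number lemma gives a least $m$ such that cutting $[0,1]$ into $m$ equal parts cuts $\gamma$ into small pieces $\gamma_1,\dots,\gamma_m$. Put $w(\gamma)=w(\gamma_1)\cdots w(\gamma_m)$.

Parts (ii) and (iii) below are the usual argument for the groupoid Seifert--van Kampen theorem \cite{Brown}, whose relevance is pointed out in \cite{Wu}.

\begin{lemma}\label{words}
(i) The map $w:\Omega X\to F(X)$ is Borel.

(ii) $\ell(w(\gamma))=[\gamma]$ for every $\gamma\in\Omega X$.

(iii) Suppose $\lambda$ maps $X$ to a group $Q$, is constant on each path-component of $U\cap V$, and satisfies $\lambda(x_0)=e$. Then there is a homomorphism $\Lambda:\pi(X)\to Q$ with $\Lambda(\ell(x))=\lambda(x)$ for all $x\in U\cap V$.
\end{lemma}
\begin{proof}
(i) The loops that map a given closed interval into $U$ form an open set, and likewise for $V$. So sorting loops by $m$, and by which of their $m$ pieces lie in $U$, partitions $\Omega X$ into countably many Borel sets. On each of these, $w(\gamma)$ is the reduction of a word of fixed shape in the letters $\gamma(i/m)$.

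(ii) If $\gamma$ is a small path from $x$ to $y$, then $\ell(w(\gamma))=[\sigma_x\gamma\sigma_y^{-1}]$. Indeed, if $\gamma$ lies in $U$ then both sides are trivial. Otherwise $\gamma$ is homotopic in $V$ to $\tau_x^{-1}\tau_y$, and both sides equal $\ell(x)\ell(y)^{-1}$. Now multiply these identities over the pieces of a loop, taking $\sigma_{x_0}$ constant.

(iii) For any path $\gamma$ put $\Lambda(\gamma)=\lambda(w(\gamma))$. If $\gamma$ runs from $x$ to $y$, then
\begin{equation}\label{local}
\Lambda(\gamma)=e\ \text{ if $\gamma$ lies in $U$},\qquad
\Lambda(\gamma)=\lambda(x)\lambda(y)^{-1}\ \text{ if $\gamma$ lies in $V$};
\end{equation}
the two formulas agree for paths in $U\cap V$ by the hypothesis on $\lambda$. Both formulas are multiplicative under subdivision. Since any two subdivisions have a common refinement, $\Lambda(\gamma)$ can be computed from any subdivision of $\gamma$ into small pieces. Hence $\Lambda$ takes concatenations to products. In particular $\Lambda(\sigma_x\tau_x^{-1})=\lambda(x)$ for $x\in U\cap V$.

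It remains to see that $\Lambda$ agrees on homotopic loops. Given a based homotopy, divide its domain $[0,1]^2$ into a grid whose closed cells are each mapped into $U$ or into $V$. Consider staircases from $(0,0)$ to $(1,1)$ along grid lines. By \eqref{local}, moving a staircase across one cell does not change the value of $\Lambda$ on its image. Finitely many such moves take the bottom and right sides of the square to the left and top sides. The left and right sides are mapped to $x_0$, so the bottom and top loops have the same value.
\end{proof}

\section{Realization}

Let $G\subseteq{}^\omega2$ be the set of sequences with infinitely many $1$'s. For $\alpha\in{}^\omega2$ and $0<t\leq1$ put
\[
f_\alpha(t)=2+\frac{\sin(1/t)}{1+\sum_{n<\omega}\alpha(n)2^{-nt}}\in[1,3].
\]
Let $H_\alpha\subseteq\mathbb{R}^2$ be the union of the graph of $f_\alpha$ and the two \textit{posts} $\{0\}\times[0,3]$ and $\{1\}\times[0,3]$. It looks like a letter H whose crossbar oscillates near the left post.

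\begin{lemma}\label{H}
(i) The set $\{(\alpha,t,y):(t,y)\in H_\alpha\}$ is compact.

(ii) If $\alpha\in G$, then $H_\alpha$ is path-connected. Otherwise its path-components are the left post and the complement of the left post.
\end{lemma}
\begin{proof}
(i) The series converges uniformly on ${}^\omega2\times[\varepsilon,1]$ for each $\varepsilon>0$, so $f_\alpha(t)$ is continuous in $(\alpha,t)$. Thus the complement of our set in ${}^\omega2\times[0,1]\times[0,3]$, which is defined by $0<t<1$ and $y\neq f_\alpha(t)$, is open.

(ii) The graph and the right post together form a path-connected set. As $t\to0$, the denominator in $f_\alpha$ increases to $1+\sum_n\alpha(n)$. If $\alpha\in G$, then $f_\alpha(t)\to2$, so the graph extends to a path ending on the left post.

If $\alpha\notin G$, then $f_\alpha$ has no limit at $0$. Suppose some path joins the left post to its complement. Starting from its last visit to that post, we obtain a path $(t(s),y(s))$ with $t(0)=0$ and $t(s)>0$ for $s>0$. On every interval $(0,\delta]$ we have $y(s)=f_\alpha(t(s))$ whenever $t(s)<1$, and $t(s)$ takes all sufficiently small positive values. So continuity of $y$ at $0$ gives $f_\alpha(t)\to y(0)$ as $t\to0$, a contradiction.
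\end{proof}

We place the middle-third Cantor set $\mathcal{C}$ on the first coordinate axis of $\mathbb{R}^3$. The following is Becker's theorem \cite[Theorem 4.1]{Becker}, in the form obtained in the proof of \cite[Theorem 4.2]{Wu}.

\begin{theorem}[Becker]\label{paths}
Let $E$ be an analytic equivalence relation on $\mathcal{C}$. There are a compact set $K$ with $\mathcal{C}\subseteq K\subseteq\mathbb{R}^3$ and a Borel map $r:K\to\mathcal{C}$ fixing $\mathcal{C}$ pointwise, such that $p,q\in K$ are joined by a path in $K$ if and only if $r(p)Er(q)$.
\end{theorem}
\begin{proof}
Since $G$ is homeomorphic to the Baire space, the analytic set $E$ is the projection of a closed subset of $\mathcal{C}^2\times G$. Let $Z$ be the closure of that subset in $\mathcal{C}^2\times{}^\omega2$. Then $Z$ is compact and
\begin{equation}\label{witness}
aEb\iff\exists\alpha\in G\ \ (a,b,\alpha)\in Z.
\end{equation}
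As $\mathcal{C}^2\times{}^\omega2$ is homeomorphic to $\mathcal{C}$, there is an embedding $\theta:Z\to\mathcal{C}$. For $z=(a,b,\alpha)\in Z$ let
\[
K_z=\bigl\{\bigl((1-t)a+tb,\ y,\ \theta(z)y\bigr):(t,y)\in H_\alpha\bigr\},
\]
and let $K=\bigcup_{z\in Z}K_z$. One can picture a book whose spine is the first axis, with $K_z$ drawn on the page of slope $\theta(z)$. If $a\neq b$, then $K_z$ is an affine copy of $H_\alpha$ with its posts standing on $a$ and $b$. If $a=b$, it is a single post. By Lemma \ref{H}(i), $K$ is a continuous image of a compact set. It contains $\mathcal{C}$ because $E$ is reflexive.

For $p=(x,y,v)\in K_z$, where $z=(a,b,\alpha)$, put
\[
r(p)=\begin{cases}a&\text{if }x=a,\\ b&\text{if }x\neq a.\end{cases}
\]
We make two observations.

(A) If $y<1$, then $p$ is on a post, so $r(p)=x$.

(B) If $y>0$, then $z=\theta^{-1}(v/y)$ is a continuous function of $p$.

\noindent Together they show that $r$ is well defined and Borel, and fixes $\mathcal{C}$ pointwise.

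By Lemma \ref{H}(ii), each $p\in K$ is joined by a path to $r(p)$. By the same lemma and \eqref{witness}, any two $E$-related points of $\mathcal{C}$ are joined by a path. This proves the ``if'' direction.

Conversely, we show that the $E$-class of $r$ is constant along any path in $K$. After cutting the path into finitely many pieces, we may assume it lies in one of the open sets $\{y<1\}$ and $\{y>0\}$. In the first case $r$ is continuous along the path by (A), and hence constant, because $\mathcal{C}$ is totally disconnected. In the second case $z=(a,b,\alpha)$ is constant along the path by (B), because $Z$ is totally disconnected. So the path stays in $K_z$, where $r$ takes only the values $a$ and $b$. If $aEb$ we are done. If not, then $a\neq b$, and $\alpha\notin G$ by \eqref{witness}, so $r$ is constant along the path by Lemma \ref{H}(ii).
\end{proof}

We now recall the relation introduced in \cite{Wu}.

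\begin{definition}
Given an equivalence relation $E$ on $\mathcal{C}$, let $N_E$ be the normal closure in $F(\mathcal{C})$ of the elements $a^{-1}b$ with $aEb$. Two words $u,v\in F(\mathcal{C})$ are \textit{$F(E)$-related} if $uN_E=vN_E$.
\end{definition}

The next theorem is \cite[Theorem 4.5]{Wu} with $\mathbb{R}^4$ in place of $\mathbb{R}^5$.

\begin{theorem}\label{main}
Let $E$ be an analytic equivalence relation on $\mathcal{C}$. Then $F(E)$ is Borel bireducible with $\sim_L$ for some compact path-connected $L\subseteq\mathbb{R}^4$.
\end{theorem}
\begin{proof}
Take $K$ and $r$ from Theorem \ref{paths}. Choose a basepoint $x_0\in\mathbb{R}^3\setminus K$ and put $K_+=K\cup\{x_0\}$, so that $x_0$ is isolated in $K_+$. Write $\langle p,h\rangle=((1-|h|)p,h)\in\mathbb{R}^4$, identify $p$ with $\langle p,0\rangle$, and let
\[
L=\{\langle p,h\rangle:p\in K_+,\ -1\leq h\leq1\}.
\]
This is the union of the segments from points of $K_+$ to the two poles $(0,0,0,\pm1)$, so it is compact and path-connected.

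Let $U$ and $V$ be the open subsets of $L$ given by $h>-1$ and $h<1$ respectively. The map $(p,h)\mapsto\langle p,h\rangle$ is a homeomorphism from $K_+\times(-1,1)$ onto $U\cap V$. The homotopy $\langle p,h\rangle\mapsto\langle p,h+s(1-h)\rangle$, $0\leq s\leq1$, contracts $U$ to the upper pole; it is continuous at that pole because $K_+$ is bounded. By symmetry $V$ is also contractible. Thus Section 2 applies, and gives a homomorphism $\ell:F(L)\to\pi(L)$ and a Borel map $w:\Omega L\to F(L)$.

Define a Borel map $\rho:L\to\mathcal{C}\cup\{e\}\subseteq F(\mathcal{C})$ by setting $\rho\langle p,h\rangle=r(p)$ for $p\in K$ and $|h|<1$, and $\rho=e$ on the remaining arc $\{\langle x_0,h\rangle:|h|\leq1\}$. Its extension $\rho:F(L)\to F(\mathcal{C})$ substitutes letters and reduces, so it is also Borel. We check two facts.

(a) \textit{$\ell\circ\rho=\ell$ on $F(L)$.} It suffices to check this on letters. If $p\in K$ and $|h|<1$, then $\langle p,h\rangle$ is joined in $U\cap V$ to $p$, and hence to $r(p)$, so $\ell\langle p,h\rangle=\ell(r(p))$. Every other point of $L$ is a pole or is joined in $U\cap V$ to $x_0$, so $\ell$ is trivial there.

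(b) \textit{The kernel of $\ell\upharpoonright F(\mathcal{C})$ is $N_E$.} If $aEb$, then $a$ and $b$ are joined in $K\subseteq U\cap V$, so $\ell(a)=\ell(b)$. Thus the kernel contains $N_E$. For the reverse inclusion, define $\lambda:L\to F(\mathcal{C})/N_E$ by $\lambda(x)=\rho(x)N_E$. It is trivial at $x_0$, and by Theorem \ref{paths} it is constant on each path-component of $U\cap V$. Lemma \ref{words}(iii) gives a homomorphism $\Lambda$ with $\Lambda(\ell(c))=cN_E$ for all $c\in\mathcal{C}$. Then $\Lambda(\ell(u))=uN_E$ for all $u\in F(\mathcal{C})$, so $\ell(u)=e$ implies $u\in N_E$.

By (b), two words $u,v\in F(\mathcal{C})$ are $F(E)$-related exactly when $\ell(u)=\ell(v)$. By (a) and Lemma \ref{words}(ii), we have $\ell(\rho(w(\gamma)))=[\gamma]$ for every loop $\gamma$. Hence $\rho\circ w$ is a Borel reduction of $\sim_L$ to $F(E)$.

For the other reduction, given $c\in\mathcal{C}$ let $g_c$ be the polygonal loop that visits $x_0$, the upper pole, $c$, the lower pole and $x_0$ in turn, traversing each side linearly in time $1/4$. It depends continuously on $c$, and $[g_c]=\ell(c)$. Send a reduced word $u=c_1^{\varepsilon_1}\cdots c_n^{\varepsilon_n}$ to the loop $g(u)=g_{c_1}^{\varepsilon_1}\cdots g_{c_n}^{\varepsilon_n}$, where each factor takes time $1/n$, and send $e$ to the constant loop. Then $g$ is continuous and $[g(u)]=\ell(u)$, so $g$ reduces $F(E)$ to $\sim_L$.
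\end{proof}

Our argument does not settle the remaining parts of \cite[Question 4.6]{Wu}.

\begin{question}[Wu]
Does Theorem \ref{main} hold with $\mathbb{R}^3$ in place of $\mathbb{R}^4$? Is every such $F(E)$ realized by a locally connected continuum?
\end{question}

\end{document}
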